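\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfs}{\mathsf s}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the limiting behaviour of MacMahon-like $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eta quotients, hook lengths, MacMahon's $q$-series, partitions}

\begin{abstract}
Bringmann, Craig, van Ittersum, and Pandey showed that two families of MacMahon-like $q$-series approximate eta quotients, and deduced hook length formulas for their first coefficients. We obtain the approximations in a few lines, the key fact being that $a+1$ distinct positive integers add up to at least $1+\dots+(a+1)$. The hook length formulas rest on the Nekrasov--Okounkov identity, which we derive in under a page from textbook formulas. The first argument also determines the next term of the approximation.
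\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\lambda\vdash n$, or $|\lambda|=n$, if $\lambda=(\lambda_1,\dots,\lambda_\ell)$ is a \emph{partition} of $n$, that is, if $\lambda_1\ge\dots\ge\lambda_\ell$ are positive integers with sum $n$. Let $p(n)$ count these partitions. With $(x;q)_n:=\prod_{j=0}^{n-1}(1-xq^j)$, its generating function is $(q;q)_\infty^{-1}$, and $(q;q)_\infty^{-k}$ generates the partitions into parts of $k$ colors. All series in this paper are formal.

In his work on divisor sums, MacMahon \cite{M} introduced
\[
\cA_a(q):=\sum_{1\le n_1<\dots<n_a}\frac{q^{n_1+\dots+n_a}}{(1-q^{n_1})^2\cdots(1-q^{n_a})^2}.
\]
This series begins with $q^{T_a}$, where $T_a:=\frac{a(a+1)}2$. Using an identity of Andrews--Rose \cite[Corollary~2]{AR}, Amdeberhan--Ono--Singh \cite[Theorem~1.1]{AOS} found that $q^{-T_a}\cA_a(q)=(q;q)_\infty^{-3}+O(q^{a+1})$. Ono asked for analogues with other numbers of colors. In response, Bringmann--Craig--van Ittersum--Pandey \cite{BCIP} studied the series
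\begin{align*}
\cA_{a,k,r}(q)&:=\sum_{1\le n_1<\dots<n_a}\ \prod_{j=1}^a\frac{q^{rn_j}}{(1-q^{n_j})^k}=:\sum_{n} c_{a,k,r}(n)q^n,\\
\cB_{a,k,r,s}(q)&:=\sum_{1\le n_1<\dots<n_a}\ \prod_{j=1}^a\frac{q^{rn_j^2+sn_j}}{(1-q^{n_j})^k}=:\sum_{n} d_{a,k,r,s}(n)q^n.
\end{align*}
Our aim is a simpler proof of their main theorem \cite[Theorem~1.2]{BCIP}. In its statement, $\cH(\lambda)$ is the multiset of hook lengths of $\lambda$ (see Section~\ref{S:prelim}) and
\[
E_{a,r,s}:=\sum_{j=1}^a\left(rj^2+sj\right)=\frac{a(a+1)(r+2ar+3s)}6.
\]

\begin{thm}[Bringmann--Craig--van Ittersum--Pandey]\label{T:main}
The following hold for all $a,r,s\in\N$ and $k\in\Z$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item The two families satisfy
\begin{align*}
q^{-rT_a}\cA_{a,k,r}(q)&=\frac1{(q^r;q^r)_\infty(q;q)_\infty^k}+O\left(q^{a+1}\right),\\
q^{-E_{a,r,s}}\cB_{a,k,r,s}(q)&=\frac1{(q;q)_\infty^k}+O\left(q^{a+1}\right).
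\end{align*}
\item For $n\le a$,
\[
c_{a,k,r}(n+rT_a)=\sum_{m=0}^{\lfloor n/r\rfloor}p(m)\sum_{\lambda\vdash n-rm}\ \prod_{h\in\cH(\lambda)}\left(1+\frac{k-1}{h^2}\right).
\]
\item For $n\le a$,
\[
c_{a,k,1}(n+T_a)=d_{a,k+1,r,s}(n+E_{a,r,s})=\sum_{\lambda\vdash n}\ \prod_{h\in\cH(\lambda)}\left(1+\frac k{h^2}\right).
\]
\end{enumerate}
\end{thm}

The only earlier proof of the whole theorem that we know of is the original one. For part (1), it clears denominators and converts the indices into a partition $\lambda$. It then locates the least integer $m$ missing from the indices, and shows that $|\lambda|+m\ge a+1$ by an induction along the parts of $\lambda$. We also clear denominators, and we need the same bound. Our observation is that the bound is immediate if one \emph{adjoins $m$ to the set of indices}. This removes the change of variables, the choice of a least missing integer, and the induction. The series $\cB_{a,k,r,s}$ is treated in \cite{BCIP} by a modification of the same argument, but needs none of it, because only its first summand matters.

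Parts (2) and (3) are obtained in \cite{BCIP} by quoting the following identity \cite[(6.12)]{NO}.

\begin{thm}[Nekrasov--Okounkov]\label{T:NO}
Every $z\in\C$ satisfies
\[
\sum_\lambda q^{|\lambda|}\prod_{h\in\cH(\lambda)}\left(1+\frac z{h^2}\right)=\frac1{(q;q)_\infty^{z+1}},
\]
where $\lambda$ runs through all partitions.
\end{thm}

A reader who grants this identity, as \cite{BCIP} does, needs only Subsection~\ref{S:main}. However, once part (1) is known, part (3) for all $a$ and $k$ is equivalent to Theorem~\ref{T:NO}, since the coefficients involved are polynomials in $k$. In order not to leave this difficulty inside a citation, we prove Theorem~\ref{T:NO} as well.

Known proofs of Theorem~\ref{T:NO} use vertex operators \cite{NO,CO}, the Macdonald identities \cite{W,H}, the topological vertex \cite{INRS}, or interpolation Macdonald polynomials \cite{RW}. We follow the plan of \cite{NO,CO}, where the hook products are the diagonal entries of an operator whose trace can be computed. Here the first step is reduced to a Cauchy determinant and a telescoping sum, so that no operators are needed. The second step is an iteration from Macdonald's book \cite[I.5, Example~28]{Mac}, also used in \cite[Section~2]{RW}.

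Section~\ref{S:prelim} collects the classical facts needed for Theorem~\ref{T:NO}. Both theorems are proved in Section~\ref{S:proofs}. Section~\ref{S:var}, on which these proofs do not depend, treats other denominators and finds the next term of the approximation of $\cA_{a,k,r}$ for $r\ge2$.

\section{Preliminaries}\label{S:prelim}

\subsection{Hook lengths}
The \emph{boxes} of $\lambda=(\lambda_1,\dots,\lambda_\ell)$ are the pairs $(i,c)$ with $1\le i\le\ell$ and $1\le c\le\lambda_i$. If $\lambda'_c$ denotes the number of boxes in column $c$, then the \emph{hook length} of the box $(i,c)$ is $h(i,c):=(\lambda_i-c)+(\lambda_c'-i)+1$. We use a standard description of these numbers \cite[I.1, Example~1]{Mac}.

\begin{lem}\label{L:hooks}
Put $b_i:=\lambda_i+\ell-i$. The hook lengths in row $i$ are the numbers $1,\dots,b_i$ with the differences $b_i-b_j$ $(i<j\le\ell)$ removed.
\end{lem}

\begin{proof}
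The $\lambda_i$ hook lengths are distinct and lie in $[1,b_i]$, and the same is true of the $\ell-i$ differences. As $\lambda_i+(\ell-i)=b_i$, it remains to see that the two lists are disjoint. Indeed, $h(i,c)-(b_i-b_j)=(\lambda_j-c)+(\lambda'_c-j)+1$ is positive if $(j,c)$ is a box and negative otherwise.
\end{proof}

\subsection{Determinants and skew Schur functions}
Besides the Cauchy--Binet formula for the determinant of a matrix product, we use Cauchy's determinant
\begin{equation}\label{E:Cauchy}
\det\left(\frac1{X_i-Y_j}\right)_{1\le i,j\le\ell}=\frac{\prod_{i<j}(X_i-X_j)(Y_j-Y_i)}{\prod_{i,j}(X_i-Y_j)}.
\end{equation}

We regard symmetric functions as polynomials in the power sums $\mathbf x=(x_1,x_2,\dots)$, where $x_n$ has degree $n$. The complete symmetric functions are given by $\sum_m\sfh_m(\mathbf x)w^m=\exp(\sum_{n\ge1}x_nw^n/n)$, with $\sfh_m=0$ for $m<0$. If $\lambda$ and $\mu$ have at most $\ell$ parts and are padded with zeros, then the \emph{skew Schur function} is given by the Jacobi--Trudi formula \cite[I.(5.4)]{Mac}
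\begin{equation}\label{E:JT}
\sfs_{\lambda/\mu}=\det\left(\sfh_{\lambda_i-\mu_j-i+j}\right)_{1\le i,j\le\ell}.
\end{equation}
It is homogeneous of degree $|\lambda|-|\mu|$, vanishes unless $\mu\subseteq\lambda$, and equals $1$ if $\mu=\lambda$. The skew Cauchy identity \cite[I.5, Example~26]{Mac} gives, for each partition $\mu$,
\begin{equation}\label{E:skew}
\sum_\lambda\sfs_{\lambda/\mu}(\mathbf x)\,\sfs_{\lambda/\mu}(\mathbf y)=\exp\Bigg(\sum_{n\ge1}\frac{x_ny_n}n\Bigg)\sum_\nu\sfs_{\mu/\nu}(\mathbf x)\,\sfs_{\mu/\nu}(\mathbf y).
\end{equation}
For an indeterminate $t$, we write $\sfh_m(t)$ and $\sfs_{\lambda/\mu}(t)$ for the values at $\mathbf x=(t,t,\dots)$. Thus $\sum_m\sfh_m(t)w^m=(1-w)^{-t}$, that is, $\sfh_m(t)=t(t+1)\cdots(t+m-1)/m!$ for $m\ge0$.

\section{Proofs of Theorems \ref{T:main} and \ref{T:NO}}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}}\label{S:main}
Throughout, $S$ runs over the sets of $a$ positive integers, and $e(S):=\sum_{n\in S}n-T_a$. Note that $e(S)\ge0$.

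\begin{proof}[Proof of Theorem \ref{T:main}]
(1) Clearing denominators gives
\begin{equation}\label{E:clear}
q^{-rT_a}(q;q)_\infty^k\,\cA_{a,k,r}(q)=\sum_Sq^{re(S)}\prod_{m\in\N\setminus S}(1-q^m)^k.
\end{equation}
If $m\in\N\setminus S$, then the $a+1$ elements of $S\cup\{m\}$ add up to at least $T_{a+1}=T_a+a+1$, so
\begin{equation}\label{E:key}
e(S)+m\ge a+1.
\end{equation}
Modulo $q^{a+1}$, we may therefore delete every factor $(1-q^m)^k=1+O(q^m)$ on the right of \eqref{E:clear}. What remains is Euler's sum
\begin{equation}\label{E:Euler}
\sum_Sq^{re(S)}=\frac1{(q^r;q^r)_a}=\frac1{(q^r;q^r)_\infty}+O\left(q^{r(a+1)}\right).
\end{equation}
(The gaps $g_1,\dots,g_a$ between consecutive elements of $S\cup\{0\}$, read from the top, are arbitrary positive integers, and $e(S)=\sum_i i(g_i-1)$.) This proves the first formula.

In $\cB_{a,k,r,s}$, the indices $(1,\dots,a)$ contribute $q^{E_{a,r,s}}(q;q)_a^{-k}$. Every other choice has $n_j\ge j$ and $n_a\ge a+1$, which raises the exponent in the numerator by at least $(a+1)^2-a^2>a$. Since $(q;q)_a^{-k}=(q;q)_\infty^{-k}+O(q^{a+1})$, the second formula follows.

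\smallskip
(2) By (1), the left-hand side is the coefficient of $q^n$ in $(q;q)_\infty^{-k}\sum_{m\ge0}p(m)q^{rm}$. Apply Theorem~\ref{T:NO} with $z=k-1$.

\smallskip
(3) By (1), the first two expressions both equal the coefficient of $q^n$ in $(q;q)_\infty^{-k-1}$. Apply Theorem~\ref{T:NO} with $z=k$.
\end{proof}

\subsection{Proof of Theorem \ref{T:NO}}
We work over $\Q(t)$ and abbreviate $W_{\lambda/\mu}:=\sfs_{\lambda/\mu}(t)\,\sfs_{\lambda/\mu}(-t)$. In the language of \cite{NO,CO}, the next lemma evaluates a diagonal entry of a vertex operator.

\begin{lem}\label{L:diag}
Every partition $\lambda$ satisfies
\[
\prod_{h\in\cH(\lambda)}\left(1-\frac{t^2}{h^2}\right)=\sum_{\mu\subseteq\lambda}W_{\lambda/\mu}.
\]
\end{lem}

\begin{proof}
For $m,n\ge0$, let
\[
u_m(t):=\prod_{j=1}^m\left(1+\frac tj\right),\qquad K(m,n):=\frac{t\,u_m(t)\,u_n(-t)}{t+m-n}.
\]
By Lemma~\ref{L:hooks}, and then by \eqref{E:Cauchy} with $X_i=b_i+t$ and $Y_j=b_j$,
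\[
\prod_{h\in\cH(\lambda)}\left(1-\frac{t^2}{h^2}\right)=\prod_{i=1}^\ell u_{b_i}(t)u_{b_i}(-t)\prod_{i<j}\frac{(b_i-b_j)^2}{(b_i-b_j)^2-t^2}=\det\big(K(b_i,b_j)\big)_{1\le i,j\le\ell}.
\]
Extend $K$ by zero when an argument is negative. Then $K(m-1,n-1)=\frac{mn}{(m+t)(n-t)}K(m,n)$ for all $m,n\ge0$. Since $(m+t)(n-t)-mn=-t(t+m-n)$, we get
\[
K(m,n)-K(m-1,n-1)=\frac{t\,u_m(t)}{m+t}\cdot\frac{-t\,u_n(-t)}{n-t}=\sfh_m(t)\,\sfh_n(-t).
\]
Telescoping yields\footnote{This factorization is known as a special case of the Duduchava--Roch formula for Toeplitz matrices. See \cite{GT} for the relation between Toeplitz minors and skew Schur functions.} $K(m,n)=\sum_{c\ge0}\sfh_{m-c}(t)\,\sfh_{n-c}(-t)$. Hence, by Cauchy--Binet,
\[
\det\big(K(b_i,b_j)\big)=\sum_{c_1>\dots>c_\ell\ge0}\det\big(\sfh_{b_i-c_j}(t)\big)\det\big(\sfh_{b_i-c_j}(-t)\big).
\]
Write $c_j=\mu_j+\ell-j$, so that $\mu$ runs through the partitions with at most $\ell$ parts. By \eqref{E:JT}, the summand is $W_{\lambda/\mu}$.
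\end{proof}

It remains to sum over $\lambda$.

\begin{proof}[Proof of Theorem \ref{T:NO}]
The coefficients of both sides are polynomials in $z$, so we may take $z=-t^2$. By Lemma~\ref{L:diag}, the left-hand side is then $Z(q)$, where
\[
Z(w):=\sum_{\lambda}\sum_{\mu\subseteq\lambda}q^{|\mu|}w^{|\lambda|-|\mu|}W_{\lambda/\mu}\in\Q[t][[q,w]].
\]
Put $x_n=tw^n$ and $y_n=-t$ in \eqref{E:skew}, multiply by $q^{|\mu|}$, and sum over $\mu$. This gives
\[
Z(w)=(1-w)^{t^2}\sum_\mu\sum_{\nu\subseteq\mu}q^{|\mu|}w^{|\mu|-|\nu|}W_{\mu/\nu}=(1-w)^{t^2}Z(qw).
\]
Thus $Z(q)=(q;q)_N^{t^2}Z(q^{N+1})$ for all $N\in\N$. As $N\to\infty$, the last factor tends coefficientwise to $Z(0)=\sum_\mu q^{|\mu|}=(q;q)_\infty^{-1}$. Hence $Z(q)=(q;q)_\infty^{t^2-1}$.
\end{proof}

\section{Variations and open questions}\label{S:var}

\subsection{Other denominators}
The proof of Theorem~\ref{T:main}~(1) used only that $(1-q^n)^k=1+O(q^n)$. For any power series $D_n=1+O(q^n)$, it shows without change that
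\[
q^{-rT_a}\sum_S\prod_{n\in S}\frac{q^{rn}}{D_n}=\prod_{n\ge1}\frac1{(1-q^{rn})D_n}+O\left(q^{a+1}\right).
\]
Extensions of this kind are due to Nazaroglu--Pandey--Singh \cite{NPS}, whose Theorem~1.4 is the case $D_n=(1+bq^n+q^{2n})^k$.

\subsection{The next term}
Adjoining $m$ to $S$ also lets us compute the leading part of the error.

\begin{prop}\label{P:next}
For $a\in\N$, $k\in\Z$, and integers $r\ge2$,
\[
q^{-rT_a}(q;q)_\infty^k\,\cA_{a,k,r}(q)=\frac1{(q^r;q^r)_\infty}-kq^{a+1}\frac{(q^r;q^r)_\infty}{(q;q^r)_\infty(q^{r-1};q^r)_\infty}+O\left(q^{2a+2}\right).
\]
\end{prop}

\begin{proof}
If $m,m'\in\N\setminus S$, possibly equal, then $re(S)+m+m'\ge2a+2$ by \eqref{E:key}. Modulo $q^{2a+2}$, the product in \eqref{E:clear} may thus be replaced by $1-k\sum_{m\in\N\setminus S}q^m$. The term $1$ is handled by \eqref{E:Euler}.

A pair $(S,m)$ is specified by the number $j\in\{0,\dots,a\}$ of elements of $S$ exceeding $m$, together with the gaps $g_1,\dots,g_{a+1}\in\N$ of $S\cup\{0,m\}$, read from the top. We have $m=\sum_{i>j}g_i$ and $m+\sum_{n\in S}n=\sum_i ig_i$, whence
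\[
re(S)+m=a+1+(r-1)j+\sum_{i\le j}ri(g_i-1)+\sum_{i>j}\big(r(i-1)+1\big)(g_i-1).
\]
Summing the geometric series, we find
\[
\sum_S\sum_{m\in\N\setminus S}q^{re(S)+m}=\frac{q^{a+1}}{(q;q^r)_{a+1}}\sum_{j=0}^a\frac{(q;q^r)_j}{(q^r;q^r)_j}q^{(r-1)j}.
\]
Modulo $q^{2a+2}$, we may replace $(q;q^r)_{a+1}$ by $(q;q^r)_\infty$ and extend the sum to all $j\ge0$. The extended sum equals $(q^r;q^r)_\infty/(q^{r-1};q^r)_\infty$ by the $q$-binomial theorem \cite[Theorem~2.1]{A},
\[
\sum_{j\ge0}\frac{(x;Q)_j}{(Q;Q)_j}w^j=\frac{(xw;Q)_\infty}{(w;Q)_\infty}.\qedhere
\]
\end{proof}

For $r\in\{2,3,4\}$, Proposition~\ref{P:next} yields the eta quotients found numerically in \cite[Subsection~5.4]{BCIP}. For $r=5$, the quotient proposed there differs from ours by the factor
\[
\frac{(q^2;q^4)_\infty(q^3;q^3)_\infty}{(q^2;q^5)_\infty(q^3;q^5)_\infty}=1-2q^6+\cdots,
\]
so it has to be replaced by the product above. The error term $O(q^{2a+3})$ suggested there is too strong in general: for $(a,k,r)=(1,2,2)$, the error in Proposition~\ref{P:next} is $3q^4+O(q^5)$. We leave open whether the later terms of the expansion are also given by infinite products.

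\end{document}
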